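\documentclass[11pt,letterpaper]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Cons}[equation]{Construction}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ppdim}{ppdim}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Tr}{Tr}
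\newcommand{\cP}{\mathscr{P}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmH}{\mathrm{H}}

\begin{document}

\title{The length of permutation resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group with Sylow $p$-subgroups of order $p^m$, where $m\ge3$. We show that every representation of $G$ in characteristic $p$ has a $p$-permutation resolution of length at most $432\,p^{\lfloor (m-1)/2\rfloor}$. For all $p$ and $m$, this bound is optimal up to the absolute constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{We fix a field $k$ of characteristic $p>0$. Groups are finite and modules are finite dimensional.}

\medbreak

A $kG$-module is \emph{$p$-permutation} if it is a direct summand of the linearization of a finite $G$-set. Balmer and Gallauer~\cite{BG} proved that every $kG$-module has a finite resolution by such modules. Versions up to direct summands are due to Rouquier (unpublished, see~\cite[\S\,1]{BG}), to Balmer--Benson~\cite{BB} and, for infinite groups, to G\'omez--Pol~\cite{GP}. These results do not say how long the resolutions need to be.

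Following Walsh~\cite{Wal}, let $\ppdim_k(G)$ be the supremum, over all $kG$-modules, of the minimal length of a $p$-permutation resolution. Walsh showed that $\ppdim_k(C_p)=p-2$, and Harman~\cite{Har} that $\ppdim_k(C_2\times C_2)=2$ for $p=2$. To our knowledge, no other modular case has been computed and no general bound has been recorded. (Some finite bound can be extracted from~\cite{BG} by resolving one radical layer after another, but the lengths get multiplied at each layer.) We find the true order of magnitude.

\begin{Thm}
\label{Thm:main}
Let $m\ge3$ and $n=\lfloor (m-1)/2\rfloor$.
\begin{enumerate}[\rm(a)]
\item If the Sylow $p$-subgroups of $G$ have order $p^m$, then every $kG$-module has a $p$-permutation resolution of length at most $432\,p^n$.
\item There is a group $G$ of order $p^m$ with $\ppdim_k(G)\ge 2(p-1)p^{n-1}\ge p^n$.
\end{enumerate}
\end{Thm}

So the worst case grows like the square root of the order of a Sylow subgroup. The groups in~(b) are extraspecial, up to a factor $C_p$. Their rank and Loewy length are linear in~$n$, so resolutions can be exponentially longer than either invariant would suggest.

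For many groups the next result is more precise.

\begin{Thm}
\label{Thm:rank}
Suppose that $G$ has $p$-rank $r\ge1$ and that a Sylow $p$-subgroup of $G$ has a faithful complex representation of dimension~$d$. Then
\[
(2r-1)(p-1)-1\ \le\ \ppdim_k(G)\ \le\ 14\,p\,d.
\]
\end{Thm}

When the Sylow subgroup is abelian one can take $d=r$, whatever its exponent. This covers the cases $m=1,2$ left out of Theorem~\ref{Thm:main}, where the maximal value lies between $p-2$ and $28p$. We also extend the computations of Harman and Walsh to two infinite families.

\begin{Thm}
\label{Thm:exact}
For $p=2$ and $r\ge1$, we have $\ppdim_k(C_2^r)=2r-2$. For every $p$ and every $a\ge2$, we have $\ppdim_k(C_{p^a})=p-1$.
\end{Thm}

Here is the plan. Section~\ref{sec:width} introduces the \emph{width} of a module, a quantitative form of the `good' resolutions of~\cite{BB,BG}. We show there that a bound valid up to direct summands gives an actual bound, at the cost of a factor four. This takes the place of Thomason's theorem in~\cite{BG}. From that paper we only use a result of Boltje and Bouc on Grothendieck groups.

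In Section~\ref{sec:diagonal} we construct resolutions of length $O(p)$ which are natural in the module, for cyclic $p$-groups and for some groups of order $p^3$ and $p^4$. Naturality allows us, in Section~\ref{sec:upper}, to take tensor powers and pass to wreath products. The symmetric group is then handled by Totaro's computation~\cite{Tot} of the global dimension of Schur algebras. Every $p$-group embeds in a suitable wreath product, and the upper bounds follow.

The lower bounds, in Section~\ref{sec:lower}, are ghost arguments. For abelian groups we adapt those of Chebolu--Christensen--Min\'a\v{c}~\cite{CCM} and Christensen--Wang~\cite{CW1,CW2}. For extraspecial groups the ghosts are of a different kind: they are inflated from a periodic resolution over the central quotient.

The constants $432$ and $14$ are certainly not the best possible. We also leave open whether the lower bound of Theorem~\ref{Thm:rank} is the exact value for $C_p^r$ when $p$ is odd and $r\ge2$.

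\subsection*{Notation and convention}

Complexes are bounded and graded homologically, unless stated otherwise. We write $\otimes$ for $\otimes_k$, and $\add(X)$ for the class of direct summands of finite sums of copies of~$X$. The symmetric group on $e$ letters is~$\Sym_e$.

A \emph{$(G,G')$-bimodule} is a $kG$-$kG'$-bimodule. For a left $kG$-module $E$ and a right $kG'$-module $X$, we write $E\boxtimes X$ for their external tensor product. For a bimodule $N$, the bimodule $E\otimes N$ has the diagonal action on the left and the action of $N$ on the right.

\section{Width}
\label{sec:width}

We work with bimodules from the start. Ordinary modules are the case $G'=1$.

\begin{Rec}
Call a short exact sequence of $(G,G')$-bimodules \emph{admissible} if it splits as a sequence of right $kG'$-modules. This is a Frobenius exact structure, whose projective-injective objects are the summands of the bimodules $kG\boxtimes X$. Its stable category $\St(G,G')$ is triangulated~\cite{Hap1}, with suspension~$\Sigma$. In particular $\St(G):=\St(G,1)$ is the usual stable module category. For $j\in\bbZ$, the functor $\Omega^jk\otimes-$ is isomorphic to~$\Sigma^{-j}$.

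A \emph{right equivalence} is a map of complexes of bimodules which is a homotopy equivalence of complexes of right $kG'$-modules. An \emph{admissible resolution} of $N$ is a right equivalence $R\to N$ with $R$ in non-negative degrees. Every complex defines an object of $\St(G,G')$, via the canonical functor from the bounded derived category of the exact category~\cite{KV,Ric}. Right equivalences become isomorphisms, and degreewise admissible sequences of complexes give exact triangles.
\end{Rec}

\begin{Not}
Let $\cP$ be the class of direct summands of finite sums of bimodules $P\boxtimes X$, with $P$ a permutation $kG$-module and $X$ arbitrary. For $G'=1$ these are the $p$-permutation modules. If $G$ is a $p$-group, taking summands is superfluous: $\End(k(G/K))$ is local with residue field $k$, so $k(G/K)\boxtimes X$ is indecomposable whenever $X$ is.

For classes of objects of $\St(G,G')$, let $\mathscr X*\mathscr Y$ consist of the objects $N$ fitting in an exact triangle $X\to N\to Y\to\Sigma X$ with $X\in\mathscr X$ and $Y\in\mathscr Y$. This operation is associative. For $a\le b$ we set
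\[
\cP_{[a,b]}=\Sigma^a\cP*\Sigma^{a+1}\cP*\cdots*\Sigma^b\cP,
\]
and $\cP_{[a,a-1]}=\{0\}$. These classes are closed under direct sums and grow with the interval. A complex with terms in $\cP$, concentrated in degrees $a,\dots,b$, belongs to $\cP_{[a,b]}$.
\end{Not}

\begin{Lem}
\label{Lem:stable}
A bimodule $N$ has an admissible resolution of length at most $w$ with terms in $\cP$ if and only if $N\in\cP_{[0,w]}$.
\end{Lem}

\begin{proof}
One direction was just noted. For the other we use induction on~$w$. The class $\cP$ contains the projective-injectives and is closed under summands, hence under stable isomorphism. This settles $w=0$. For $w>0$, choose a triangle $P\to N\to N'\to\Sigma P$ with $P\in\cP$ and $N'\in\cP_{[1,w]}$. Adding the cover $kG\otimes N\to N$, we may represent $P\to N$ by an admissible epimorphism. Its kernel is stably isomorphic to $\Sigma^{-1}N'\in\cP_{[0,w-1]}$.
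\end{proof}

\begin{Def}
An object of $\St(G,G')$ has \emph{width at most $w$} if it belongs to $\cP_{[a,a+w]}$ for every $a\in\bbZ$.
\end{Def}

\begin{Rem}
\label{Rem:width}
Width is invariant under $\Sigma$. If two objects in an exact triangle have widths at most $w$ and $w'$, then the third has width at most $w+w'+1$. Exact functors that preserve $\cP$ do not increase width. Examples are restriction and induction in the left variable, and $-\boxtimes X$. By Lemma~\ref{Lem:stable}, we have $\ppdim_k(G)\le w$ if and only if every $kG$-module has width at most~$w$.
\end{Rem}

\begin{Rec}
\label{Rec:BB}
The classes of $p$-permutation modules generate the Grothendieck group $\mathrm G_0(kG)$, for every $G$ and $k$. This result of Boltje and Bouc is proved in~\cite[\S\,5]{BG}.
\end{Rec}

The exact sequences in the next proof are familiar from the theory of degenerations of modules~\cite{Zwa}.

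\begin{Prop}
\label{Prop:summands}
Suppose that every $kG$-module is a direct summand of a module of width at most~$w$. Then $\ppdim_k(G)\le 4w+3$.
\end{Prop}

\begin{proof}
Let $M$ be a $kG$-module. By Recollection~\ref{Rec:BB} there are $p$-permutation modules $P$ and $P'$ such that $P$ and $M':=M\oplus P'$ have the same semisimplification~$T$. Take the direct sum over $i$ of the extensions of $\rad^iP/\rad^{i+1}P$ by $\rad^{i+1}P$. Do the same with the extensions of $M'/\rad^iM'$ by $\rad^iM'/\rad^{i+1}M'$. We obtain exact sequences
\[
0\to U\to P\oplus U\to T\to0
\qquad\text{and}\qquad
0\to T\to M'\oplus U'\to U'\to0.
\]
We may add any module to both copies of $U$, and likewise for $U'$. So we can assume that $U$ and $U'$ have width at most~$w$. Then
\begin{align*}
T&\in(P\oplus U)*\Sigma U\subseteq\cP_{[0,w]}*\cP_{[w+1,2w+1]},\\
M'\oplus U'&\in T*U'\subseteq\cP_{[0,2w+1]}*\cP_{[2w+2,3w+2]},\\
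M&\in\Sigma^{-1}(P'\oplus U')*(M'\oplus U')\subseteq\cP_{[-w-1,-1]}*\cP_{[0,3w+2]},
\end{align*}
where the last line comes from a split triangle. Thus $\Sigma^{w+1}M\in\cP_{[0,4w+3]}$ for all~$M$. Since $\Sigma$ is an equivalence, Lemma~\ref{Lem:stable} concludes.
\end{proof}

\section{Resolutions of the diagonal}
\label{sec:diagonal}

\begin{Def}
Let $H$ be a $p$-group. A \emph{diagonal resolution of length $c$} for $H$ consists of a $kH$-module $E$ having $k$ as a direct summand, and an admissible resolution $R\to E\otimes kH$ of $(H,H)$-bimodules, with terms in $\cP$ and of length at most~$c$. It is \emph{strict} if $E=k$.
\end{Def}

\begin{Rem}
\label{Rem:product}
The tensor product of (strict) diagonal resolutions for $H_1$ and $H_2$ is a (strict) diagonal resolution for $H_1\times H_2$. The lengths add up.
\end{Rem}

\begin{Lem}
\label{Lem:complexes}
Suppose that the $p$-group $A$ has a strict diagonal resolution $R$ of length~$c$. Then every complex $D$ of $(A,G')$-bimodules concentrated in degrees $0,\dots,n$ has width at most $n+c$.
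\end{Lem}

\begin{proof}
The map $R\otimes_{kA}D\to D$ is a right equivalence. Its source has terms in $\cP$, since $(P\boxtimes X)\otimes_{kA}D_i=P\boxtimes(X\otimes_{kA}D_i)$. Hence $D\in\cP_{[0,n+c]}$. Now apply this to $\Omega^jk\otimes D$ for all $j\in\bbZ$.
\end{proof}

We begin with a cyclic group $C$ of order $p^a$. Write $kC=k[x]/(x^{p^a})$, where $x+1$ generates $C$, and let $M_i=k[x]/(x^i)$. The indecomposable modules are the $M_i$ for $1\le i\le p^a$, and $M_i$ is permutation exactly when $i$ is a power of~$p$.

\begin{Lem}
\label{Lem:cyclic}
For every cyclic $p$-group $C$ we have $\ppdim_k(C)\le p-1$.
\end{Lem}

\begin{proof}
Let $1\le i<p^a$, with expansion $i=\sum_{j=0}^{a-1}i_jp^j$ in base~$p$. We claim that there is an exact sequence
\begin{equation}
\label{eq:digits}
0\to\bigoplus_{j=0}^{a-1}M_{(p-i_j)p^j}\to\bigoplus_{j=0}^{a-1}M_{p^{j+1}}\to M_i\to0.
\end{equation}
Let $e_j$ generate $M_{p^{j+1}}$ and put $e_{-1}=0$. The surjection sends $e_j$ to $x^{s_j}$, where $s_j=\sum_{l>j}i_lp^l$. It is well defined because $i-s_j<p^{j+1}$. The elements $f_j=x^{i_jp^j}e_j-e_{j-1}$ lie in its kernel. They generate the kernel, because the quotient by the $f_j$ is generated by $e_{a-1}$ and killed by~$x^i$. As $x^{(p-i_j)p^j}f_j=0$, the left-hand term of~\eqref{eq:digits} surjects onto the kernel. Counting dimensions proves the claim.

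For $1\le l\le p$, the module $M_{lp^j}$ is obtained from the $l$-dimensional indecomposable $kC_p$-module by induction to $C_{p^{j+1}}$ followed by inflation to~$C$. Since $\ppdim_k(C_p)=p-2$ by~\cite{Wal}, the left-hand term of~\eqref{eq:digits} has a permutation resolution of length at most $p-2$.
\end{proof}

\begin{Prop}
\label{Prop:abelian}
An abelian $p$-group of rank $r$ has a strict diagonal resolution of length $(3p-1)r$.
\end{Prop}

\begin{proof}
By Remark~\ref{Rem:product} it suffices to treat a cyclic group~$C$. The Auslander algebra $B=\End_{kC}(\bigoplus_iM_i)$ has global dimension at most two~\cite{Aus}, and $B/\rad B$ is a product of copies of~$k$. Hence the bimodule $B$ has a resolution of length at most two by sums of bimodules $B\epsilon_i\otimes\epsilon_jB$, with $\epsilon_i,\epsilon_j$ primitive idempotents~\cite[\S\,1.5]{Hap2}. This resolution splits over $B$ on the right.

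Let $\epsilon\in B$ be the projection onto the free module, so that $\epsilon B\epsilon\cong kC$. Multiplying by $\epsilon$ on both sides gives an admissible resolution of the bimodule $kC$, of length at most two, by sums of bimodules $N\boxtimes X$. Each of these has width at most $p-1$, by Lemma~\ref{Lem:cyclic} and Remark~\ref{Rem:width}. So $kC$ has width at most $3(p-1)+2$, and Lemma~\ref{Lem:stable} applies.
\end{proof}

Proposition~\ref{Prop:abelian} is enough for Theorem~\ref{Thm:rank}. The next result saves a further factor $p$ in Theorem~\ref{Thm:main}.

\begin{Prop}
\label{Prop:small}
Let $H$ be a $p$-group of order at most $p^4$ with a faithful irreducible complex representation $V$ of dimension~$p$. Then $H$ has a diagonal resolution of length $27p-8$.
\end{Prop}

\begin{proof}
The center $Z$ of $H$ is cyclic and acts on $V$ by scalars. Let $\bbS$ be the unit sphere for an invariant hermitian form on $V$, with a finite $H$-CW structure~\cite{Ill}. Let $Y=\bbS/Z$, a lens space of dimension $2p-1$. Its cellular chain complex over $k$ is the complex of coinvariants $C_*(Y)=C_*(\bbS)_Z$. We shall prove:
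\begin{enumerate}[\rm(1)]
\item $\Sigma^{2p-1}k$ is a direct summand of $C_*(Y)$ in the derived category of $kH$;
\item $C_*(Y)\otimes kH$ has width at most $27p-8$ in $\St(H,H)$.
\end{enumerate}
Granting this, let $E$ be a module isomorphic to $\Sigma^{1-2p}C_*(Y)$ in $\St(H)$. By~(1) and Krull--Schmidt, $k$ is a direct summand of~$E$. By~(2) and Lemma~\ref{Lem:stable}, the bimodule $E\otimes kH$ has the required resolution.

\smallbreak
\emph{Proof of (1).} The principal $Z$-bundle $\bbS\to Y$ is $H$-equivariant, so its classifying map $Y\to BZ$ extends to the Borel construction $EH\times_HY$. The map $Y\to BZ$ is $(2p-1)$-connected, hence injective on $\rmH^{2p-1}(BZ;k)=k$. So there is a class in $\rmH^{2p-1}_H(Y;k)$ with non-zero restriction to~$Y$. It is a morphism $C_*(Y)\to\Sigma^{2p-1}k$ in the derived category which is non-zero on the top homology. The top homology is a trivial one-dimensional submodule of $C_{2p-1}(Y)$, and its inclusion provides a section, up to a scalar.

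\smallbreak
\emph{Proof of (2).} Let $K\ne1$ be the stabilizer of a cell of~$\bbS$. Then $V^K$ is a non-zero proper subspace of $V$, stable under the normalizer $A=N_H(K)$. The irreducible constituents of $\Res_AV$ have $p$-power dimension less than $p$, so they are linear. Hence $A$ is abelian, and $|A|\le p^3$. Since $Z\le A$ and $K\cap Z=1$, we get $|K|\le p^2$.

Filter $C_*(\bbS)$ by the subcomplexes spanned by the cells whose stabilizer has order at least $p^j$, for $j=0,1,2$. This filtration is degreewise split. Call its successive quotients $F^0,F^1,F^2$. Then $C_*(Y)$ has a filtration with quotients $(F^j)_Z$.

For $j=1,2$, the complex $F^j$ is the direct sum, over the stabilizers $K$ of order $p^j$, of the subcomplexes spanned by the cells with stabilizer exactly~$K$. So $(F^j)_Z$ is a sum of complexes $\Ind_A^HD$, where $A$ is abelian of rank at most three and $D$ lives in degrees $0,\dots,2p-1$. We have $\Ind_A^H(D)\otimes kH\cong\Ind_A^H(D\otimes kH)$. By Lemma~\ref{Lem:complexes} and Proposition~\ref{Prop:abelian}, the width of $(F^j)_Z\otimes kH$ is at most $(2p-1)+3(3p-1)=11p-4$.

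It remains to treat $F=F^0$, a complex of free $kH$-modules in degrees $0,\dots,2p-1$. We claim that
\begin{equation}
\label{eq:free}
F_Z\otimes N\in\cP_{[0,5p-2]}\qquad\text{for every $(H,H)$-bimodule $N$.}
\end{equation}
Let $\Delta=\{(z^{-1},z)\mid z\in Z\}$ be the kernel of the multiplication $Z\times H\to H$. Let $Z\times H$ act on $F$ through its second factor. For a complex $L$ of $(Z\times H,H)$-bimodules, put $\Theta(L)=(F\otimes L)_\Delta$, a complex of $(H,H)$-bimodules. Each $F_i$ is free over $\Delta$, so as a complex of right modules $(F_i\otimes L)_\Delta$ is naturally a sum of copies of~$L$. Therefore $\Theta$ preserves right equivalences.

Let $Z\times H$ act on $N$ via multiplication. Then $\Theta(N)=F_Z\otimes N$. Take a strict diagonal resolution $R$ of length $3p-1$ for $Z$, and put $L=R\otimes_{kZ}N$. The factor $Z$ acts on $L$ through the left action on $R$. The factor $H$ acts through $N$, which makes sense because $Z$ is central. Then $L\to N$ is a right equivalence of $(Z\times H,H)$-bimodules.

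The terms of $L$ are sums of bimodules $P\otimes N'$, where the factor $Z$ acts on the permutation module $P$ and the factor $H$ acts on the $(H,H)$-bimodule~$N'$. Let $X$ be the right module underlying $N'$. The usual isomorphism $kH\otimes N'\cong kH\boxtimes X$ gives
\[
(kH\otimes P\otimes N')_\Delta\cong(\Ind_Z^HP)\boxtimes X.
\]
So $\Theta(L)$ has terms in $\cP$ and lives in degrees $0,\dots,(2p-1)+(3p-1)$. This proves~\eqref{eq:free}.

Taking $N=\Omega^jk\otimes kH$ for all $j$ shows that $F_Z\otimes kH$ has width at most $5p-2$. By Remark~\ref{Rem:width}, the width of $C_*(Y)\otimes kH$ is at most $2(11p-4)+(5p-2)+2=27p-8$.
\end{proof}

\section{Wreath products and upper bounds}
\label{sec:upper}

\begin{Rec}
\label{Rec:generator}
Let $X$ be a $kW$-module having $kW$ as a direct summand. The functor $\Hom_{kW}(X,-)$ is fully faithful and identifies $\add(X)$ with the projective right modules over $\Gamma=\End_{kW}(X)$. A map of complexes is a quasi-isomorphism as soon as its image under this functor is one.

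Suppose that $D\to N$ is a resolution of length at most $c$, and that each $\Hom_{kW}(X,D_j)$ has projective dimension at most $n$ over~$\Gamma$. Then the complex $\Hom_{kW}(X,D)$ has a projective resolution in degrees $0,\dots,c+n$. It follows that $N$ has a resolution of length at most $c+n$ with terms in $\add(X)$.
\end{Rec}

\begin{Rec}
\label{Rec:Schur}
Let $e\ge1$ and $U=k^e$. For any vector space $V$, the $k\Sym_e$-module $V^{\otimes e}$ is a sum of permutation modules on the cosets of Young subgroups. All of these occur in $U^{\otimes e}$, including the free one. The Schur algebra $\End_{k\Sym_e}(U^{\otimes e})$ has global dimension $2(e-\alpha_p(e))$, where $\alpha_p(e)$ is the sum of the digits of $e$ in base~$p$. This is a theorem of Totaro~\cite{Tot}.

Consequently, every $k\Sym_e$-module has a resolution of length at most $2e-2$, with terms in $\add(U^{\otimes e})$, which stays exact under $\Hom_{k\Sym_e}(V^{\otimes e},-)$ for every~$V$.
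\end{Rec}

\begin{Prop}
\label{Prop:wreath}
Let $R\to E\otimes kH$ be a diagonal resolution of length $c$ for a $p$-group $H$, and let $W=H\wr\Sym_e=H^e\rtimes\Sym_e$. For every $kW$-module $N$, the module $E^{\otimes e}\otimes N$ has width at most $(c+2)e-2$.
\end{Prop}

\begin{proof}
The map $R^{\otimes e}\to E^{\otimes e}\otimes kH^e$ is a right equivalence of $(H^e,H^e)$-bimodules. It commutes with the permutations of the factors, performed with Koszul signs. Put
\[
D=R^{\otimes e}\otimes_{kH^e}N,
\]
with $H^e$ acting on the left of $R^{\otimes e}$ and $\Sym_e$ acting diagonally. Then $D$ is a resolution of the $kW$-module $E^{\otimes e}\otimes N$, of length at most~$ce$.

As a graded bimodule, write $R=\bigoplus_{i\in I}P_i\boxtimes X_i$, with each summand in a single degree and each $P_i$ permutation. Then $D=\bigoplus_{\alpha\in I^e}P_\alpha\otimes Y_\alpha$, where
\[
P_\alpha=P_{\alpha_1}\otimes\cdots\otimes P_{\alpha_e}
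\qquad\text{and}\qquad
Y_\alpha=(X_{\alpha_1}\otimes\cdots\otimes X_{\alpha_e})\otimes_{kH^e}N.
\]
The group $\Sym_e$ permutes these summands. Let $\Sym_\alpha$ be the stabilizer of~$\alpha$. We let it act on $P_\alpha$ without signs, and absorb the signs into its action on~$Y_\alpha$. The group $H^e$ acts only on~$P_\alpha$.

Let $P=kH\oplus\bigoplus_iP_i$. Then $P_\alpha$ is a direct summand of $P^{\otimes e}$ as a module over $H^e\rtimes\Sym_\alpha$. So the part of $D$ indexed by the orbit of $\alpha$ is a direct summand of $P^{\otimes e}\otimes\Ind_{\Sym_\alpha}^{\Sym_e}Y_\alpha$. Hence every $D_j$ is a direct summand of $P^{\otimes e}\otimes Y$ for some $k\Sym_e$-module~$Y$, inflated to~$W$.

Consider $X=P^{\otimes e}\otimes U^{\otimes e}$. It is a permutation $kW$-module having $kW$ as a direct summand. Naturally in the $k\Sym_e$-module $Y'$, we have
\[
\Hom_{kW}(X,P^{\otimes e}\otimes Y')\cong\Hom_{k\Sym_e}(V^{\otimes e},Y')
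\qquad\text{for } V=\End_{kH}(P)^*\otimes U.
\]
Tensor the resolution of $Y$ from Recollection~\ref{Rec:Schur} with $P^{\otimes e}$. The result has terms in $\add(X)$ and stays exact under $\Hom_{kW}(X,-)$. So $\Hom_{kW}(X,D_j)$ has projective dimension at most $2e-2$. Recollection~\ref{Rec:generator} now gives $E^{\otimes e}\otimes N\in\cP_{[0,ce+2e-2]}$. Finally, replace $N$ by its shifts.
\end{proof}

\begin{Cor}
\label{Cor:embedding}
Suppose that a Sylow $p$-subgroup $S$ of $G$ embeds in $W=H\wr\Sym_e$, where $H$ is a $p$-group with a diagonal resolution of length~$c$. Then $\ppdim_k(G)\le4(c+2)e$.
\end{Cor}

\begin{proof}
Let $M$ be a $kG$-module and $N=\Ind_S^W\Res^G_SM$. Then $M$ is a direct summand of $\Ind_S^G\Res^G_SM$, since $[G:S]$ is prime to~$p$. Moreover, $\Res^G_SM$ is a summand of $\Res^W_SN$, and $N$ is a summand of $E^{\otimes e}\otimes N$. So $M$ is a summand of $\Ind_S^G\Res^W_S(E^{\otimes e}\otimes N)$, which has width at most $(c+2)e-2$. Apply Proposition~\ref{Prop:summands}.
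\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{Thm:rank}]
Irreducible complex representations of $p$-groups are induced from linear characters. So the Sylow subgroup embeds in $C\wr\Sym_d$ for a cyclic $p$-group~$C$. By Proposition~\ref{Prop:abelian} and Corollary~\ref{Cor:embedding}, we get $\ppdim_k(G)\le4(3p+1)d\le14pd$.
\end{proof}

For Theorem~\ref{Thm:main} we stop the usual Clifford induction one step before reaching a linear character.

\begin{Lem}
\label{Lem:Clifford}
Let $p$ be odd and let $V$ be an irreducible complex representation of a $p$-group $S$, of dimension $p^n$ with $n\ge1$. Then $V\simeq\Ind_{S_1}^SV_1$, where $V_1$ is irreducible of dimension $p$ and the image of $S_1$ in $\GL(V_1)$ has order at most $|S|/p^{2n-2}$.
\end{Lem}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. We can assume that $V$ is faithful, so that $S$ has cyclic center. As $S$ is not cyclic and $p$ is odd, there is a normal subgroup $A\simeq C_p\times C_p$; see~\cite[III.7.5]{Hup}. It is not central, so its centralizer $S'$ has index $p$ and $\Res_AV$ is not isotypic. By Clifford theory, $V\simeq\Ind_{S'}^SV'$, where $V'$ is irreducible and $A$ acts on $V'$ by a character. That character has a non-trivial kernel, so the image of $S'$ in $\GL(V')$ has order at most $|S|/p^2$. Apply the induction hypothesis to this image.
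\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}\,(a)]
Let $S$ be a Sylow $p$-subgroup, and let $t$ be the rank of its center. Choose a basis of the character group of the $p$-torsion of the center, and irreducible representations $V_1,\dots,V_t$ of $S$ lying over its elements. Their sum is faithful, since its kernel meets the center trivially. Moreover $(\dim V_i)^2\le[S:Z(S)]\le p^{m-t}$, so $\dim V_i\le p^{\lfloor(m-t)/2\rfloor}$. Note that $m\le2n+2$.

If $t\ge3$, the sum has dimension at most $t\,p^{n+1-\lceil t/2\rceil}\le4p^{n-1}$. If $t\le2$ and $p=2$, it has dimension at most $2p^n=4p^{n-1}$. In both cases the upper bound of Theorem~\ref{Thm:rank} gives $\ppdim_k(G)\le56p^n$.

Now let $t\le2$ and $p$ odd, and put $e=p^{n-1}$. The image of $S$ in $\GL(V_i)$ embeds in $H_i\wr\Sym_e$ for the following group~$H_i$. If $\dim V_i\le e$, we take $H_i$ cyclic. Otherwise $\dim V_i=p^n$, and we take the image group provided by Lemma~\ref{Lem:Clifford}. It has order at most $p^{m-2n+2}\le p^4$ and a faithful irreducible representation of dimension~$p$.

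By Propositions~\ref{Prop:abelian} and~\ref{Prop:small}, the product $H$ of the $H_i$ has a diagonal resolution of length $54p-16$. The group $S$ embeds in $\prod_i(H_i\wr\Sym_e)$, hence in $H\wr\Sym_{2e}$. Corollary~\ref{Cor:embedding} yields $\ppdim_k(G)\le4\cdot54p\cdot2e=432\,p^n$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

The obstructions below all pass to direct summands. This lets us shrink the group and enlarge the field.

\begin{Lem}
\label{Lem:reduce}
Suppose that $\ppdim_k(G)\le w$. Let $K\le G$, let $k'/k$ be a finite separable extension and let $a\in\bbZ$. Then every $k'K$-module is a direct summand of an object of $\cP_{[a,a+w]}$, in the stable category of~$k'K$.
\end{Lem}

\begin{proof}
View a $k'K$-module $M$ as a $kK$-module and induce it to~$G$. The result has width at most~$w$. So does $k'\otimes\Res^G_K\Ind_K^GM$, and this module has $M$ as a direct summand because $k'/k$ is separable.
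\end{proof}

\begin{Cons}
\label{Cons:generic}
Let $Q$ be the additive group of the field $\bbF=\bbF_{p^r}$, and assume $\bbF\subseteq k$. Let $J$ be the radical of $kQ$, so that $J/J^2\cong k\otimes_{\bbF_p}Q$. Choose an $\bbF_p$-basis $(b_i)$ of $\bbF$, with dual basis $(b_i^\vee)$ for the trace form, and put $\bar v=\sum_ib_i^\vee\otimes b_i$.

For $c\in\bbF$, the $k$-linear extension of the form $\Tr(c\cdot-)$ on $Q$ takes the value $c$ on~$\bar v$. This has two consequences. First, $\bar v\notin k\otimes_{\bbF_p}K$ for every proper subgroup $K<Q$. Second, the automorphism of $Q$ given by multiplication by $t\in\bbF^\times$ multiplies $\bar v$ by the scalar~$t$. As $\bbF^\times$ has order prime to $p$, we can lift $\bar v$ to an element $v\in J$ with the same equivariance.

If $g_1,\dots,g_s$ is a basis of a proper subgroup $K$, then $g_1-1,\dots,g_s-1,v$ are linearly independent modulo~$J^2$. So they are among the variables of a presentation $kQ=k[y_1,\dots,y_r]/(y_1^p,\dots,y_r^p)$. Hence, for every proper subgroup $K<Q$:
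\begin{enumerate}[\rm(i)]
\item $k(Q/K)$ is free over the subalgebra $k[v]/(v^p)$;
\item $kQ/(v^i)$ is free over $kK$, for $1\le i\le p$.
\end{enumerate}
\end{Cons}

The module and the endomorphism in the next proof are those used for ghost numbers in~\cite{CW1}, except that the generic element $v$ replaces a cyclic subgroup.

\begin{proof}[Proof of the lower bound in Theorem~\ref{Thm:rank}]
Let $w=\ppdim_k(G)$. By Lemma~\ref{Lem:reduce} we may work with $Q\simeq C_p^r$ and $v$ as in Construction~\ref{Cons:generic}, knowing that every $kQ$-module is a summand of an object of $\cP_{[0,w]}$.

Let $\cT$ be the Verdier quotient of $\St(Q)$ by the modules which are free over $k[v]/(v^p)$. Restriction to $k[v]/(v^p)$ induces a functor from $\cT$ to the stable category of that algebra. The elements of $kQ$ act as natural endomorphisms of the identity of $\cT$, compatibly with~$\Sigma$.

By~(i), every permutation module is isomorphic in $\cT$ to its largest trivial summand. So in $\cT$ the cone of a map of permutation modules is isomorphic to the cone of a map of trivial modules. Such a cone is a sum of copies of $k$ and~$\Sigma k$. Hence $J$ annihilates the objects of $\cP_{[a,a+1]}$ in~$\cT$. Annihilators multiply along exact triangles, so $J^e$ annihilates the objects of $\cP_{[a,a+2e-1]}$. Using $\cP_{[0,2e]}=\cP*\cP_{[1,2e]}$, we deduce the following for every $z\in J^e$ and every $kQ$-module~$M$:
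\begin{enumerate}[\rm(1)]
\item if $w\le2e-1$, then $z\colon M\to M$ is zero in $\cT$;
\item if $w\le2e$, then $z\colon M\to M$ factors in $\cT$ through a trivial module.
\end{enumerate}

Write $kQ=k[v,y_2,\dots,y_r]/(v^p,y_2^p,\dots,y_r^p)$. For $0\le j<i<p$, consider
\[
M=kQ/(v^i),\qquad z=v^j(y_2\cdots y_r)^{p-1},\qquad e=j+(r-1)(p-1).
\]
Over $k[v]/(v^p)$, the module $M$ is a sum of copies of $M_i=k[v]/(v^i)$ indexed by the monomials in $y_2,\dots,y_r$. One component of $z$ is $v^j\colon M_i\to M_i$.

For $p=2$, take $i=1$ and $j=0$. The identity of $k$ is stably non-zero, so~(1) gives $w\ge2e=2r-2$.

For $p$ odd, take $i=(p+1)/2$ and $j=i-2$. An endomorphism of $M_i$ that factors through a trivial module has image in $v^{i-1}M_i$. One that factors through a free module has image in $v^{p-i}M_i=v^{i-1}M_i$. So $v^j$ does not factor stably through a trivial module, and~(2) gives $w\ge2e+1=(2r-1)(p-1)-1$.
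\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:exact}]
Let $p=2$ and $G=C_2^r$. Theorem~\ref{Thm:rank} gives the lower bound. For the upper bound, let $X=(k\oplus kC_2)^{\otimes r}$, a permutation $kG$-module with a free summand. Its endomorphism ring is the $r$-th tensor power of the Auslander algebra of~$kC_2$. The latter has a projective bimodule resolution of length two, so $\End_{kG}(X)$ has global dimension at most~$2r$. Every module $N$ is the kernel of a map of free modules, so $\Hom_{kG}(X,N)$ is a second syzygy. It therefore has projective dimension at most $2r-2$, and Recollection~\ref{Rec:generator} applies.

Now let $C$ be cyclic of order $p^a$ with $a\ge2$. Lemma~\ref{Lem:cyclic} gives the upper bound. For $p=2$, the lower bound holds because $M_3$ is not a permutation module. For $p$ odd, put $u=p^{a-1}$. We use the element $x^u$, as in the study of strong ghosts in~\cite{CW2}. It annihilates every permutation module without free summands, hence every complex of such modules. So it annihilates the objects of $\cP_{[b,b+1]}$ for all $b$, and $x^{u(p-1)/2}$ annihilates those of $\cP_{[0,p-2]}$. But $x^{u(p-1)/2}$ is non-zero on $M_i$ for $i=u(p-1)/2+1$. Since $2i\le p^a$, no non-zero endomorphism of $M_i$ factors through a free module. Hence $M_i\notin\cP_{[0,p-2]}$.
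\end{proof}

We turn to extraspecial groups.

\begin{Cons}
\label{Cons:extraspecial}
Let $n\ge1$ and $q=p^n$. Let $Q$ be the additive group of $\bbF=\bbF_{q^2}$. Choose $\gamma\in\bbF\smallsetminus\bbF_q$ and put $\beta(a,b)=\Tr_{\bbF/\bbF_p}(\gamma ab^q)$. Let $G_n=Q\times\bbF_p$, with product
\[
(a,s)(b,s')=(a+b,\ s+s'+\beta(a,b)).
\]
The commutator form $\Tr((\gamma-\gamma^q)ab^q)$ is non-degenerate. So $G_n$ is extraspecial of order $p^{2n+1}$, with center $Z=0\times\bbF_p$ and $G_n/Z=Q$. The cyclic group $T=\{t\in\bbF^\times\mid t^{q+1}=1\}$ preserves~$\beta$. It therefore acts on $G_n$ by $(a,s)\mapsto(ta,s)$, and this action is trivial on~$Z$.
\end{Cons}

\begin{Thm}
\label{Thm:extraspecial}
If $G$ has a subgroup isomorphic to $G_n$, then $\ppdim_k(G)\ge2(p-1)p^{n-1}$.
\end{Thm}

\begin{proof}
Let $w=\ppdim_k(G)$. By Lemma~\ref{Lem:reduce} we may assume that $\bbF\subseteq k$ and work in $\St(G_n)$, knowing that every object is a summand of one in $\cP_{[1,w+1]}$.

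Take $v\in kQ$ as in Construction~\ref{Cons:generic}. Put $U_i=kQ/(v)$ for $i$ even and $U_i=kQ/(v^{p-1})$ for $i$ odd. The exact sequences
\begin{equation}
\label{eq:periodic}
0\to U_{i+1}\to kQ\to U_i\to0
\end{equation}
splice to the minimal free resolution of $U_0$ over~$kQ$. After inflation to $G_n$ they define morphisms $\delta_i\colon U_i\to\Sigma U_{i+1}$ in $\St(G_n)$. Let $\theta_j\colon U_0\to\Sigma^jU_j$ be the composite of $\delta_0,\Sigma\delta_1,\dots,\Sigma^{j-1}\delta_{j-1}$.

\smallbreak
\emph{Step 1: We have $\delta_i\circ f=0$ for all $P\in\cP$ and all $f\colon\Sigma P\to U_i$.}
We can take $P=k(G_n/K)$. Morphisms $\Sigma P\to N$ then form the Tate cohomology group $\hat\rmH^{-1}(K,N)$. So we must show that
\[
\hat\rmH^{-1}(K,kQ)\to\hat\rmH^{-1}(K,U_i)
\]
is onto. If $Z\le K$, the norm element of $K$ annihilates every module inflated from~$Q$. On such modules $\hat\rmH^{-1}(K,-)$ is the functor of coinvariants, which preserves surjections. If $Z\not\le K$, then $K$ embeds in~$Q$. Its image is a proper subgroup, for otherwise $G_n=K\times Z$ would be abelian. So $U_i$ is free over $kK$ by~(ii), and the target vanishes.

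\smallbreak
\emph{Step 2: We have $\theta_j=0$ for $j\ge w+1$.}
Let $f\colon X\to U_0$ with $X\in\cP_{[1,j]}=\Sigma\cP*\cP_{[2,j]}$. By Step~1, $\delta_0f$ factors through an object of $\cP_{[2,j]}$. Repeating this argument, $\theta_if$ factors through an object of $\cP_{[i+1,j]}$ for every $i\le j$. So $\theta_jf=0$. Now take for $f$ a split epimorphism.

\smallbreak
\emph{Step 3: We have $\theta_j\neq0$ for $j=2s$, where $s=(p-1)p^{n-1}$.}
The groups $\Ext^i_{kQ}(U_0,k)$ are one-dimensional. The composite of $\theta_j$ with the projection $\Sigma^jU_j\to\Sigma^jk$ is the inflation to $G_n$ of a generator of $\Ext^j_{kQ}(U_0,k)$. So it suffices to show that inflation is injective on this group. It is the edge map of the Lyndon--Hochschild--Serre spectral sequence
\[
E_2^{i,l}=\Ext^i_{kQ}(U_0,k)\otimes\rmH^l(Z,k)\ \Longrightarrow\ \Ext^{i+l}_{kG_n}(U_0,k).
\]
We check that no non-zero differential ends in position $(j,0)$.

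The group $T$ acts on $kQ$, and on $v$ through the inclusion $\omega\colon T\to k^\times$, a character of order $q+1$. So $T$ acts on $U_0$ compatibly with its action on $G_n$, and it acts on the spectral sequence. The differentials in the minimal resolution of $U_0$ are alternately $v$ and~$v^{p-1}$. They become equivariant if we twist the term in degree $i$ by $\omega^{e_i}$, where
\[
e_{2h}=ph\qquad\text{and}\qquad e_{2h+1}=ph+1.
\]
Since $T$ acts trivially on $Z$, it acts on $E_2^{i,l}$ through $\omega^{-e_i}$. It thus suffices to show that $q+1$ does not divide $e_j-e_i$ for $0\le i<j$.

Such a difference is $ph$ or $ph-1$ for some $1\le h\le s$. As $s<q+1$ and $p$ is prime to $q+1$, the number $ph$ is not a multiple of $q+1$. Next, $p(s+1)=(p-1)(q+1)+1$. So $ph\equiv1$ modulo $q+1$ would force $h\equiv s+1$, which is impossible for $1\le h\le s$.

\smallbreak
Steps 2 and 3 together give $w\ge2s$.
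\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}\,(b)]
Apply Theorem~\ref{Thm:extraspecial} to $G=G_n$ if $m=2n+1$, and to $G=G_n\times C_p$ if $m=2n+2$.
\end{proof}

\end{document}
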